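# Tunneling wavefunction proposal in the exact quantum dynamics of loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

## Abstract

The tunneling wavefunction proposal has been argued to be compatible with loop quantum cosmology on the basis of an effective potential, extrapolated to zero scale factor. We remove this assumption. For a closed universe with a cosmological constant Λ and a massless scalar field, we construct the tunneling wavefunction from the quantum difference equation. We prove that it exists and is unique for every field momentum whenever Λ is subcritical, and we determine its outgoing flux for small Λ. At zero momentum the flux is asymptotic to $C\Lambda^{\alpha}e^{-3\pi/G\Lambda}$, with α known in closed form. Away from resonances, this is not the most favorable channel. The flux peaks for a kinetic dominated universe that just passes the Einstein static point, where it is $e^{-\pi^2/\sqrt3G\Lambda}$ to leading order. This exponent is about 60% of Vilenkin's and does not depend on the Barbero–Immirzi parameter. An exact sum rule shows that resonances associated with cyclic universes carry a flux which is not suppressed at all.

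## I. Introduction

How likely is a universe to appear out of nothing? In Wheeler–DeWitt quantum cosmology the answer depends on the boundary condition imposed on the wavefunction. The best known choices are the tunneling proposal [1] and the no-boundary proposal [2]. In the former, flux enters minisuperspace at zero scale factor and only an expanding wave is present at large scale factor. For a closed universe with cosmological constant Λ, this wave must cross a barrier created by spatial curvature. The nucleation probability is then ($\hbar=1$)

$$P\sim e^{-2S_0},\qquad S_0=\frac{3\pi}{2G\Lambda}. \tag{1.1}$$

Matter can lower the barrier and enhance tunneling, as Rubakov pointed out [3].

Since the process starts at zero size, one should ask what quantum geometry does to it. Motaharfar and Singh studied this question in the closed model of loop quantum cosmology (LQC) [4], first with a cosmological constant [5] and then with a massless scalar field added to model a kinetic dominated inflaton [6]. They extracted a potential from the effective Friedmann equation and found that inverse scale factor corrections give it the shape of a barrier. They concluded that the tunneling proposal is allowed, and that cyclic universes may decay to zero size. They did not compute a probability, and they noted that effective dynamics is uncertain in the regime where these corrections act.

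Related results are also available. Brahma and Yeom evaluated no-boundary instantons of the effective theory and found numerically a logarithmic correction to the action [7]. In the spatially flat model, Mithani and Vilenkin estimated the semiclassical exponent for tunneling from the bounce to zero volume [8], and Craig showed that eigenfunctions are exponentially suppressed below the bounce [9]. Double barriers and their resonances have been studied in Wheeler–DeWitt models [10]. To our knowledge, the tunneling wavefunction of the closed LQC difference equation has not been constructed, nor has its flux been determined.

This manuscript does both, for the model of Ref. [6] and without effective dynamics. Section II sets up the difference equation. Section III constructs the wavefunction and derives a sum rule for its flux. Section IV obtains the nucleation probability as a function of the field momentum, and Sec. V summarizes the results.

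## II. k=1 loop quantum cosmology: quantum dynamics

We use the constraint of Ref. [4] with a cosmological constant added, in the conventions of Ref. [6]. The area gap is $\Delta=4\sqrt3\pi\gamma G$, the critical density is $\rho_c=3/(8\pi G\gamma^2\Delta)$, and the volume is $V=2\pi^2a^3=2\pi\gamma\sqrt\Delta\,G|v|$. After a $v$-dependent phase is removed, the constraint reads

$$\Big[-\rho_c\sin b\;\tilde AV\sin b-\rho_c\,g\,\tilde AV+\frac{\Lambda V}{8\pi G}+\frac{\tilde B\,p_\phi^2}{2V}\Big]\Psi=0. \tag{2.1}$$

Here $\sin b\,\Psi(v)=[\Psi(v+2)-\Psi(v-2)]/2i$. The curvature term is $g=(1+\gamma^2)\bar\mu^2-\sin^2\bar\mu$, with $\bar\mu=\sqrt\Delta/a$. The inverse scale factor corrections are

$$\tilde A=\tfrac12\big||v+1|-|v-1|\big|,\qquad \tilde B=\tfrac{27}{8}v^2\big||v+1|^{1/3}-|v-1|^{1/3}\big|^3 .$$

The lattice containing zero volume is $v=4n$. We put $\Psi=\psi_ne^{ip_\phi\phi}$ and define

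$$\lambda=\frac{\Lambda}{8\pi G\rho_c}=\frac{4\pi\gamma^3}{\sqrt3}G\Lambda,\qquad \nu=\frac{|p_\phi|}{\sqrt{12\pi G}},\qquad \beta_n=\tilde B(4n).$$

For $n\ge1$, Eq. (2.1) becomes

$$(n+\tfrac12)\psi_{n+1}+(n-\tfrac12)\psi_{n-1}=2n\,c_n\psi_n, \tag{2.2}$$

$$c_n=1-2s_n,\qquad s_n=\lambda-g_n+\frac{\nu^2\beta_n}{4n^2},\qquad \bar\mu_n^3=\frac{\sqrt3\pi^2}{n}. \tag{2.3}$$

We will use

$$g_n=\gamma^2\bar\mu_n^2+\tfrac13\bar\mu_n^4+O(n^{-2}),\qquad \beta_n=1+O(n^{-2}),\qquad 1\le\beta_n\le\Big(1-\frac1{4n}\Big)^{-2}.$$

For real $\nu^2$, Eq. (2.2) conserves the flux

$$J=(n+\tfrac12)\,\mathrm{Im}(\bar\psi_n\psi_{n+1}). \tag{2.4}$$

For parity symmetric states, the constraint at $n=0$ reads $\psi_1=\psi_0$, which forces $J=0$. Creation from nothing therefore requires a source at zero volume, as in the path integral over positive lapse, which gives a Green's function [11]. We accordingly impose Eq. (2.2) for $n\ge1$ only, and normalize by $\psi_0=1$. The flux $J$ is then the nucleation probability per unit weight at zero volume. Boundary data $\chi(\phi)$ at $v=0$ produce the total flux $\int|\hat\chi|^2J\,dp_\phi$. Vilenkin's condition that the wavefunction be independent of φ at zero size selects $p_\phi=0$.

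The shape of $s_n$ determines the barriers. Put $t=\bar\mu^2$, and note that $\bar\mu_n<\pi$ for all $n\ge1$. Since

$$\frac{dg}{dt}=\gamma^2+2\int_0^1\sin^2(y\sqrt t)\,dy,$$

the function $t^{-2}dg/dt$ is decreasing. The binomial series shows that $\beta_n/n^2$ is a power series in $t^3$ with nonnegative coefficients. Hence $t^{-2}ds/dt$ is increasing in $t$. It follows that $s_n$ first decreases with $n$ and then increases to λ, where the first stage may be absent.

For $0<\lambda<1$ there are thus at most two forbidden intervals:

- The **bounce barrier** is $\{n:s_n\ge1\}$. It begins at $n=1$, and in it the density exceeds the LQC bound.
- The **curvature barrier** is $\{n:s_n\le0\}$. It lies further out, and it is the barrier of Eq. (1.1).

We set $\kappa_n=\operatorname{arccosh}|c_n|$ on the barriers and $\kappa_n=0$ elsewhere. The actions $S_1$ and $S_2$ are the sums of $\kappa_n$ over the bounce barrier and the curvature barrier, respectively.

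Throughout, γ is fixed. The constants $C$, and those implied by $O(\cdot)$, may depend on γ but not on λ or ν.

## III. Exact tunneling wavefunction

For $0<\lambda<1$, define $\theta\in(0,\pi)$ by $\cos\theta=1-2\lambda$. At large volume the two waves behave as $e^{\pm in\theta}$. We call a solution outgoing if $\psi_n/\psi_{n-1}\to e^{i\theta}$. The opposite sign convention amounts to complex conjugation and changes nothing below.

It is useful to allow all real values of $x=\nu^2$. With $w_n=\beta_n/n$, let $\Theta_\lambda$ be the symmetric tridiagonal matrix on $n\ge1$ with entries

$$(\Theta_\lambda)_{nn}=\frac{2n(1-2\lambda+2g_n)}{w_n},\qquad (\Theta_\lambda)_{n,n+1}=-\frac{n+\frac12}{\sqrt{w_nw_{n+1}}}.$$

When $\psi_0=0$, Eq. (2.2) is the eigenvalue equation of $\Theta_\lambda$ for the vector $\sqrt{w_n}\,\psi_n$, with eigenvalue $x$.

**Theorem 1.** *Let $0<\lambda<1$. For every real $x$ there is exactly one outgoing solution with $\psi_0=1$. Its flux is positive and satisfies*

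$$\int_{-\infty}^\infty x^jJ\,dx=\frac{\pi}{4\beta_1}\,(\Theta_\lambda^{\,j})_{11},\qquad j=0,1,2,\dots \tag{3.1}$$

### A. Existence and uniqueness

We use hyperbolic geometry, a standard tool for Jacobi matrices (see, e.g., Ref. [12]). The ratios $z_n=\psi_n/\psi_{n-1}$ obey

$$z_{n+1}=\Phi_n(z_n),\qquad \Phi_n(z)=\frac{2nc_n-(n-\frac12)/z}{n+\frac12}.$$

Each $\Phi_n$ is an isometry of the upper half-plane with its hyperbolic distance $d$. For large $n$ it has the fixed point

$$\zeta_n=\frac{c_n+i\sqrt{1-c_n^2-1/4n^2}}{1+1/2n}\;\longrightarrow\;e^{i\theta}.$$

The sequence $c_n$ is a sum of bounded monotone sequences, so $\sum_n d(\zeta_n,\zeta_{n+1})$ converges.

Consider the orbit passing through $\zeta_M$ at $n=M$. The orbits labeled by $M$ and $M+1$ are at distance $d(\zeta_M,\zeta_{M+1})$ at every site. They therefore converge as $M\to\infty$, and the limit satisfies

$$d(z_n,\zeta_n)\le\sum_{j\ge n}d(\zeta_j,\zeta_{j+1})\longrightarrow0, \tag{3.2}$$

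locally uniformly in $x$. This is an outgoing solution. Any two outgoing orbits are at a constant distance which tends to zero, so they coincide. Finally, $z_1$ lies in the upper half-plane. We can thus normalize $\psi_0=1$, and $J=\frac12\mathrm{Im}\,z_1>0$.

Let $P_n$ be the real solution with $P_0=0$ and $P_1=1$. Constancy of the Wronskian gives $(n-\frac12)\psi_{n-1}(P_n-z_nP_{n-1})=\frac12$. Together with Eq. (2.4), this yields

$$J=\frac{\mathrm{Im}\,z_n}{4(n-\frac12)\,|P_n-z_nP_{n-1}|^2}\qquad\text{for every }n\ge1. \tag{3.3}$$

The inverse scale factor corrections played no essential role here. The range $0<v<1$, in which the effective potential of Ref. [6] returns to zero, contains no lattice point. All our proofs also hold with $\beta_n=1$ for $n\ge1$.

### B. Sum rule

Replace the outgoing condition by $z_{M+1}=e^{i\theta}$. The resulting flux is

$$J_M=\frac{\mathrm{Im}\,m_M(x)}{4\beta_1},\qquad m_M(x)=\big[(\Theta^{(M)}-x)^{-1}\big]_{11}.$$

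Here $\Theta^{(M)}$ is the $M\times M$ truncation of $\Theta_\lambda$, with $-(M+\frac12)e^{i\theta}/w_M$ added to its last diagonal entry. This entry has negative imaginary part, and no eigenvector vanishes at the last site. All poles of $m_M$ therefore lie in the open lower half-plane.

At large $x$ we have $m_M=-\sum_j\mu_jx^{-j-1}$. For $j\le2M-2$ the coefficient $\mu_j$ does not involve the modified entry, so it is real and equals $(\Theta_\lambda^j)_{11}$. Now integrate $x^jm_M+\sum_{i<j}\mu_ix^{j-1-i}$ along the real line and close the contour above. Taking the imaginary part gives Eq. (3.1) for $J_M$.

By Eq. (3.2), $J_M\to J$ locally uniformly. Since $J_M\ge0$, the higher even moments control the tails uniformly in $M$, and we may pass to the limit. This completes the proof of Theorem 1. ∎

### C. Cyclic universes

For $\lambda>1$, the limiting characteristic roots of Eq. (2.2) are real, with moduli on either side of one. By Poincaré's theorem [13], the ratio $\psi_n/\psi_{n-1}$ of a nonzero solution tends to one of them. A solution which does not grow exponentially therefore decays exponentially, and carries no flux.

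Suppose such a solution also obeys the constraint at $n=0$, and allow $\nu^2$ to be complex. Multiplying Eq. (2.2) by $\bar\psi_n$ and summing gives $\mathrm{Im}(\nu^2)\sum_nw_n|\psi_n|^2=0$. The cyclic universes of this regime thus have no decay width. The instability suggested in Ref. [6] requires replacing the constraint at $v=0$ by an absorbing condition.

## IV. Nucleation probability

### A. Arbitrary $p_\phi$

We first bound the flux in terms of the two actions. The bounds are uniform in ν, including the values at which turning points merge. Put $R=\nu+1/\lambda$.

**Theorem 2.** *For $0<\lambda\le\frac12$ and all $\nu\ge0$,*

$$-2S_1-2S_2-C\ln R\;\le\;\ln J\;\le\;-2S_1+2S_2+C\ln R. \tag{4.1}$$

*Moreover, there is a set $E_\lambda$ of at most $C\lambda^{-3}$ real numbers such that, whenever $\mathrm{dist}(\nu^2,E_\lambda)\ge\delta$ with $0<\delta\le1$,*

$$\ln J\le-2S_1-2S_2+C\ln R+2\ln(1/\delta). \tag{4.2}$$

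*Proof.* Write $X_n=(P_{n-1},P_n)$, and let $N=\lceil C_0R^{3/2}\rceil$ with $C_0$ a large constant.

**Step 1: reduction to a finite interval.** On $n\ge N$, the total variations of $c_n$ and of $1/n$ are at most a small multiple of λ. Since $\sin^2\theta\ge2\lambda$, the hyperbolic length of the sequence $\zeta_n$ is at most $C/\lambda$ times these variations. Equation (3.2) then gives $d(z_N,e^{i\theta})\le1$. In particular, $\mathrm{Im}\,z_N\ge\sqrt\lambda/C$ and $|z_N|\le C$. By Eq. (3.3),

$$\ln J=-2\ln|X_N|+O(\ln R). \tag{4.3}$$

Both barriers end before $N$.

**Step 2: upper bound on growth and decay.** We claim that for $1\le m\le m'\le N$,

$$\Big|\ln\frac{|X_{m'}|}{|X_m|}\Big|\le\sum_{m\le n<m'}\kappa_n+O(\ln R). \tag{4.4}$$

For real $c$, define

$$h(c)=\max\big(|c^2-1|^{1/2},\,1/N\big),\qquad \xi=P_n,\qquad \eta=cP_n-P_{n-1},\qquad \|X_n\|_c^2=h^2\xi^2+\eta^2 .$$

At $c=c_n$, one step of Eq. (2.2) first multiplies η by $(2n-1)/(2n+1)$. It then acts on $(h\xi,\eta)$ by the matrix

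$$\begin{pmatrix}c&h\\ (c^2-1)/h&c\end{pmatrix}.$$

This matrix has determinant one, so it has the same norm as its inverse. If $h>1/N$, it is either a rotation or a symmetric matrix of norm $e^{\kappa_n}$. If $h=1/N$, its norm is at most $1+2/N$. The factors $(2n-1)/(2n+1)$ contribute at most a factor $2N$ in total.

Between steps we must change the norm. Direct differentiation gives

$$\big|\partial_c\ln\|X\|_c\big|\le\frac{1+|h'|}{h}.$$

The sequence $c_n$ has at most two monotone stretches and obeys $|c_n|\le CR^2$. The integral of the right-hand side along it is therefore $O(\ln R)$. Finally, $\|\cdot\|_c$ and the Euclidean norm agree up to powers of $R$. This proves Eq. (4.4).

**Step 3: lower bound on growth through a barrier.** Let $[n_1,n_2]$ be either barrier, with action $S$. Let $y$ solve Eq. (2.2) with $y_{n_1-1}=0$ and $y_{n_1}=1$. We claim that

$$|y_{n_2}|\ge R^{-C}e^{S}. \tag{4.5}$$

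The substitution $y_n\to(-1)^ny_n$ reverses the sign of $c_n$. We may therefore assume $c_n\ge1$, in which case $y_n$ is nondecreasing.

Following Agmon's method [14], put

$$d_n=\min(\kappa_n,\kappa_{n+1}),\qquad f_n=\sum_{n_1\le j<n}d_j,\qquad u_n=e^{-f_n}y_n .$$

Multiplying Eq. (2.2) by $e^{-2f_n}y_n$ and summing gives

$$(n_2+\tfrac12)e^{-2f_{n_2}}y_{n_2}y_{n_2+1}=\sum_{n=n_1}^{n_2}2nc_nu_n^2-\sum_{n=n_1}^{n_2-1}(2n+1)\cosh(d_n)\,u_nu_{n+1}.$$

Use $2u_nu_{n+1}\le u_n^2+u_{n+1}^2$ and $\cosh d_n\le\min(c_n,c_{n+1})$. The right-hand side is then at least $(n_1-\frac12)u_{n_1}^2\ge\frac12$.

Since $\kappa_n$ is unimodal on the barrier, $f_{n_2}=S-\max\kappa_n=S-O(\ln R)$. We also have $y_{n_2+1}\le2c_{n_2}y_{n_2}$, and Eq. (4.5) follows. The same argument applies to the solution started from the other end of the barrier.

**Step 4: conclusion.** Equation (4.4) gives $|X_N|\le R^Ce^{S_1+S_2}$. Applying Eq. (4.5) to the bounce barrier, and Eq. (4.4) beyond it, gives $|X_N|\ge R^{-C}e^{S_1-S_2}$. With Eq. (4.3), this proves Eq. (4.1). It also proves Eq. (4.2) when there is no curvature barrier.

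Otherwise, let $M$ be the last site of the curvature barrier. Since $g_M\ge\lambda$, we have $M\le C\lambda^{-3/2}$. Define $E_\lambda$ as the set of all eigenvalues of all truncations of $\Theta_\lambda$ of size at most $C\lambda^{-3/2}$.

Let $Y$ be the solution with $Y_{M+1}=0$ and $Y_M=1$. For $i\le j\le M$, the $(i,j)$ entry of the resolvent of the $M\times M$ truncation at $\nu^2$ is

$$\frac{\sqrt{w_iw_j}\;P_iY_j}{(M+\frac12)P_{M+1}},$$

and its modulus is at most $1/\delta$. Take $i$ to be the last site of the bounce barrier, or $i=1$ if that barrier is absent. Take $j$ to be the first site of the curvature barrier. Step 3 bounds $|P_i|$ and $|Y_j|$ from below, so

$$|P_{M+1}|\ge\delta R^{-C}e^{S_1+S_2}.$$

There is no barrier beyond $M$, so Eqs. (4.3) and (4.4) give Eq. (4.2). ∎

We now evaluate the two actions for small λ.

**Bounce barrier.** Here $\kappa_n=2\operatorname{arccosh}\sqrt{s_n}$, and the barrier lies within $n\le\nu$. For large ν, Eq. (2.3) gives on this range

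$$\frac{\nu_-^2}{4n^2}\le s_n\le\frac{\nu_+^2}{4(n-\frac14)^2},\qquad \nu_\pm^2=\nu^2\big[1\pm C(\lambda+\nu^{-2/3})\big].$$

We compare the resulting monotone sums with $\int_0^{\nu/2}2\operatorname{arccosh}(\nu/2n)\,dn=\pi\nu/2$. This gives

$$S_1=\frac{\pi\nu}{2}+O(1+\lambda\nu+\nu^{1/3}), \tag{4.6}$$

which also holds trivially for bounded ν. The leading term is the semiclassical integral that appears in Ref. [8] for the flat model. It is finite because the decay rate grows only logarithmically toward zero volume. An infinite wall in the effective potential therefore does not prevent tunneling.

**Curvature barrier.** Define

$$n_\Lambda=\sqrt3\pi^2\gamma^3\lambda^{-3/2},\qquad u=(n/n_\Lambda)^{1/3}=a\sqrt{\Lambda/3},\qquad q=\nu/S_0,$$

and note that $S_0=2n_\Lambda\sqrt\lambda$. Consider the sites where either $-s_n$ or the bracket below is nonnegative. On these sites $n\le Cn_\Lambda$ and $\nu^2/n^2\le Cn^{-2/3}$, so

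$$-s_n=\lambda\,\big(u^{-2}-1-q^2u^{-6}\big)+O(n^{-4/3}).$$

On the barrier, $\kappa_n=2\operatorname{arcsinh}\sqrt{-s_n}=2\sqrt{-s_n}+O(1/n)$. Dropping the remainder under the square root changes each term by $O(n^{-2/3})$, and hence changes the sum by $O(\lambda^{-1/2})$. Replacing the unimodal sum by an integral costs $O(1)$. With $y=u^2$ we obtain, uniformly in ν,

$$S_2=S_0\,\sigma(q)+O(\lambda^{-1/2}),\qquad \sigma(q)=\frac32\int_0^1\sqrt{(y^2-y^3-q^2)_+}\;\frac{dy}{y}. \tag{4.7}$$

One has $\sigma(0)=1$, and $\sigma(q)=0$ for $q\ge q_c=2/(3\sqrt3)$. The threshold corresponds to

$$p_c=\frac{2\pi^{3/2}}{\sqrt G\,\Lambda},$$

which is the momentum of the Einstein static universe. For $|p_\phi|>p_c$, a universe emerging at the bounce expands forever without tunneling again.

The two barriers compete. Raising $p_\phi$ widens the first and narrows the second, and the following result shows that the second effect wins.

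**Theorem 3.** *Let $I(q)=\pi q/2+\sigma(q)$. As $\lambda\to0$, uniformly for $q$ in any fixed bounded range,*

$$\ln J=-\frac{3\pi}{G\Lambda}\,I(q)+O(\lambda^{-1/2}). \tag{4.8}$$

*This holds for every $q\ge q_c$. For $q<q_c$ it holds whenever $\mathrm{dist}(\nu^2,E_\lambda)\ge e^{-1/\sqrt\lambda}$. The function $I$ decreases strictly from $I(0)=1$ to $I(q_c)=\pi/(3\sqrt3)\approx0.605$, and then increases linearly. Furthermore,*

$$\int_{\nu\ge q_cS_0}J\,d\nu=\exp\Big[-\frac{\pi^2}{\sqrt3\,G\Lambda}+O(\lambda^{-1/2})\Big]. \tag{4.9}$$

*Proof.* Insert Eqs. (4.6) and (4.7) into Theorem 2. For $q\ge q_c$ we have $S_2=O(\lambda^{-1/2})$, so the two bounds in Eq. (4.1) agree. For $q<q_c$ we use Eq. (4.2). This gives Eq. (4.8).

For all $\nu\ge q_cS_0$, the same estimates give $\ln J=-\pi\nu+O(\lambda\nu+\nu^{1/3}+\lambda^{-1/2})$. Integrating over ν gives Eq. (4.9).

It remains to prove monotonicity. For $0<q<q_c$, differentiate σ and substitute $z=q/y$:

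$$\sigma'(q)=-\frac32\int_{z_-}^{z_+}\sqrt{\frac{z}{z-z^3-q}}\;dz,$$

where $z_\pm$ are the positive roots of $z-z^3-q$. The third root is $-m$, with $m=z_++z_-$. Put $z=m/2+r\cos\varphi$, where $r=(z_+-z_-)/2\le m/2$. Then

$$\sigma'(q)=-\frac32\int_0^\pi\sqrt{\frac{z}{z+m}}\;d\varphi .$$

The integrand is concave in $z$, so at fixed $m$ the integral is nonincreasing in $r$. At $r=m/2$ it equals $\int_0^1(1-y^2)^{-1/2}dy=\pi/2$. Hence $\sigma'\le-3\pi/4$, and $I'\le-\pi/4$. ∎

Off resonance, the zero momentum channel is thus the least favorable one in the whole range $|p_\phi|\le p_c$. The most favorable one is a kinetic dominated universe which appears at the bounce and just clears the Einstein static point. The bounce barrier also makes the flux decay exponentially at large momentum. Even the sharply localized data $\chi=\delta(\phi)$ therefore give a finite total flux.

**Resonances.** The exceptional momenta in Theorem 3 cannot be removed. By Eq. (3.1), $d\mu_\lambda=(4\beta_1/\pi)J\,dx$ is a probability measure, however small Λ is. We can identify its limit.

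**Theorem 4.** *As $\lambda\to0$, the measure $\mu_\lambda$ converges weakly to the spectral measure of $\Theta_0$ at the first site. This is a discrete measure on $x>0$.*

*Proof.* The moments in Eq. (3.1) are polynomials in λ, so they converge to $(\Theta_0^j)_{11}$.

At $\lambda=x=0$ we have $c_n>1$, so $P_n\ge1$ and $\sum_nw_nP_n^2=\infty$. In an indeterminate moment problem, this sum converges for every $x$ [15]. The limiting problem is therefore determinate, or equivalently $\Theta_0$ is essentially self-adjoint [15]. For a determinate limit, convergence of all moments implies weak convergence [16].

Finally, summation by parts gives $\Theta_0\ge\mathrm{diag}(4n^2g_n/\beta_n)$. These entries are positive and tend to infinity, so the spectrum is positive and discrete. ∎

The eigenvalues of $\Theta_0$ label the cyclic universes of the closed model with $\Lambda=0$ [4,17], here with a Dirichlet condition at $v=0$. Suppose $\hat\chi$ is continuous and nonzero at one of the corresponding momenta. Then the total flux stays bounded away from zero as $\Lambda\to0$.

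This flux passes through exponentially narrow windows. Indeed, Eq. (4.2) with $\delta=e^{-S_0/2}$ shows that the flux at momenta with $\mathrm{dist}(\nu^2,E_\lambda)\ge\delta$ is exponentially small, because $2I(q_c)>1$. Physically, the source feeds a long-lived cyclic universe, which leaks outward through the curvature barrier.

### B. $p_\phi=0$

For Vilenkin's choice of boundary data there is only one barrier, and we can also determine the prefactor.

**Theorem 5.** *At $p_\phi=0$ there is a constant $C_\gamma>0$ such that, as $\Lambda\to0$,*

$$J=C_\gamma\,(G\Lambda)^{\alpha}\,e^{-3\pi/G\Lambda}\,[1+o(1)],\qquad \alpha=\frac{\sqrt3\pi^2(1-\gamma^4)}{\gamma}. \tag{4.10}$$

The proof is given in the Appendix. Equation (1.1) is recovered at leading order. Quantum geometry adds a logarithmic term to the exponent, with $\alpha\approx71.7$ for $\gamma=0.2375$. A logarithm of this type was found numerically for the effective no-boundary action in Ref. [7]. Equation (4.10) gives its coefficient in closed form for the exact tunneling wavefunction.

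## V. Summary and Conclusion

We have formulated the tunneling proposal directly in the quantum theory of closed LQC with a cosmological constant and a massless scalar field. The tunneling wavefunction exists and is unique for every field momentum when $0<\lambda<1$. This establishes the compatibility argued for in Ref. [6] without assuming effective dynamics, and shows that it does not rely on the inverse scale factor corrections. For $\lambda>1$, cyclic universes carry no flux and have no decay width under the exact constraint.

For small Λ there are three channels of nucleation:

- At zero momentum, Vilenkin's exponent $3\pi/G\Lambda$ survives, with the power law correction of Eq. (4.10).
- Universes that expand forever from the bounce are created with the smaller exponent $\pi^2/\sqrt3G\Lambda$. It is independent of γ, although the barrier responsible for it exists only because of quantum geometry.
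- At the momenta of the cyclic universes, resonant tunneling removes the exponential suppression of the integrated flux.

Which channel is realized depends on the boundary data at zero volume, and these remain an input of the proposal. Our results concern the stationary flux and do not give the time spent in a resonant state. As in Ref. [6], the potential is constant and the geometry is homogeneous. A field-dependent potential would mix the three channels. The gap between their exponents suggests that even weak mixing could change the predictions of the proposal for inflation, but we have not proved this.

## Appendix: Proof of Theorem 5

Set $\nu=0$ and treat $n$ as a continuous variable. Define the turning point by $g(n_*)=\lambda$, and put $\ell=|2c'(n_*)|^{-1/3}$. Then $n_*\asymp\lambda^{-3/2}$ and $\ell\asymp\lambda^{-5/6}$, where $\asymp$ means equality up to bounded factors.

Let $\cosh\kappa(n)=c(n)$, with κ positive before $n_*$ and positive imaginary after it. Define

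$$Z(n)=|n\sinh\kappa|^{-1/2}\exp\int_1^n\kappa\,dn',\qquad \hat z_n=\frac{Z(n)}{Z(n-1)},\qquad S=\int_1^{n_*}\kappa\,dn .$$

Expand $Z(n\pm1)/Z(n)$ in Eq. (2.2). The terms of first order in $1/n$ and $\kappa'$ cancel. The remainder is bounded by a constant times $n^{-2}+|\kappa''/\kappa|+|\kappa'/\kappa|^2$. Since $|\kappa|^2\asymp|g-\lambda|$, we find for $|n-n_*|\ge\ell$ that

$$|\Phi_n(\hat z_n)-\hat z_{n+1}|\le C\varepsilon_n,\qquad \varepsilon_n=n^{-2}+(n-n_*)^{-2}.$$

The size of $|\kappa|$ is $n^{-1/3}$ below $n_*/2$, it is $|n-n_*|^{1/2}\ell^{-3/2}$ between $n_*/2$ and $2n_*$, and it is $\sqrt\lambda$ beyond. Hence

$$\sum_{n\ge m,\ |n-n_*|\ge L\ell}\frac{\varepsilon_n}{|\kappa_n|}=O(m^{-2/3}+L^{-3/2}+\lambda). \tag{A1}$$

Below, $m$ and $L$ are large. The symbol ϵ denotes any quantity that vanishes when first $\lambda\to0$ and then $m,L\to\infty$.

**Beyond the barrier.** For $n\ge n_*+L\ell$ we have $\mathrm{Im}\,\hat z_n\asymp|\kappa_n|$. The maps $\Phi_n$ are isometries, and both $z_n$ and $\hat z_n$ tend to $e^{i\theta}$. Equation (A1) therefore gives $d(z_n,\hat z_n)=\epsilon$ throughout this region.

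**Under the barrier.** For $m\le n\le n_*-L\ell$, put $e_n=|P_n/P_{n-1}-\hat z_n|/\kappa_n$. In this range $1/n+|\kappa'/\kappa|$ is small compared with κ. It follows that $\hat z_n\ge e^{3\kappa_n/4}$ and $\kappa_n/\kappa_{n+1}\le e^{\kappa_n/4}$. Since also $P_n/P_{n-1}\ge1$, the recursion gives

$$e_{n+1}\le(1-\kappa_n/4)\,e_n+C\varepsilon_n/\kappa_n .$$

Summing this inequality yields

$$e_n+\frac14\sum_{m\le j<n}\kappa_je_j\le e_m+C\sum_{m\le j<n}\frac{\varepsilon_j}{\kappa_j}. \tag{A2}$$

The same estimates hold at $\lambda=0$, where $n_*=\infty$. There they show that $\sum\kappa_je_j$ converges, so $P_n/Z(n)$ tends to a constant $A\in(0,\infty)$. They also show that $e_n$ converges, and its limit is zero because $\sum\kappa_j=\infty$.

At fixed $m$, both $e_m$ and $P_m/Z(m)$ are continuous at $\lambda=0$. By Eqs. (A1) and (A2), at the last site before $n_*-L\ell$ we therefore have

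$$P_n=AZ(n)(1+\epsilon),\qquad e_n=\epsilon .$$

**Turning point.** Put $\tau=(n-n_*)/\ell$. On $|\tau|\le L$, Eq. (2.2) is a discretization of $y''+\tau y=0$ with step $1/\ell$, and its coefficients have errors $O(\ell/n_*)$. As $\lambda\to0$, solutions and their difference quotients converge uniformly on this interval to solutions of the Airy equation.

Matching at $\tau=-L$ with the standard Airy asymptotics gives

$$P_n=Ae^{S}\sqrt{\frac{4\pi\ell}{n_*}}\;\big[(1+\epsilon)\,\mathrm{Ai}(-\tau)+\epsilon\,\mathrm{Bi}(-\tau)\big].$$

At $\tau=L$, the quantity $\ell(z_n-1)$ lies within hyperbolic distance ϵ of $F'/F$, where $F=\mathrm{Bi}(-\tau)+i\,\mathrm{Ai}(-\tau)$. The right-hand side of Eq. (3.3) is a Poisson kernel in $z_n$, so this displacement changes it by a factor $1+\epsilon$.

Both $\mathrm{Im}(\bar FF')$ and the modulus of the Wronskian of $F$ with $\mathrm{Ai}(-\tau)$ equal $1/\pi$. Equation (3.3) thus gives

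$$J=\frac{e^{-2S}}{16A^2}\,[1+o(1)]. \tag{A3}$$

**The action.** Use $y=g(n)$ as the integration variable, and note that

$$n(y)=\sqrt3\pi^2\gamma^3y^{-3/2}\Big[1+\frac{y}{2\gamma^4}+O(y^2)\Big].$$

Integrating by parts, we obtain

$$S=\int_\lambda^{g_1}\frac{[n(y)-1]\,dy}{\sqrt{(y-\lambda)(1+y-\lambda)}}=\sqrt3\pi^2\gamma^3\int_\lambda^{g_1}\frac{1+\dfrac{y}{2\gamma^4}-\dfrac{y-\lambda}{2}}{y^{3/2}\sqrt{y-\lambda}}\,dy+\text{const}+o(1).$$

The omitted terms are $O((y-\lambda)^{-1/2})$, and their integral converges as $\lambda\to0$ by dominated convergence.

Up to constants and $o(1)$, the three terms in the last integral give $2/\lambda$, $\frac{1}{2\gamma^4}\ln(1/\lambda)$ and $-\frac12\ln(1/\lambda)$. Therefore

$$S=S_0+\frac\alpha2\ln\frac1\lambda+\text{const}+o(1).$$

Substituting into Eq. (A3) proves Eq. (4.10). ∎
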